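\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,times}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\optT}{\mathsf{opt}_{\mathcal T}}
\newcommand{\tO}{\widetilde{O}}

\title{Dynamic Geometric Set Cover in Sublinear Time:\\ Boxes, Halfspaces, and Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dynamic geometric set cover, both points and ranges are inserted and deleted. Sublinear update time has been known only for a few kinds of ranges and, with weights, only for intervals and unit squares. Chan, He, Suri, and Xue [SODA'22] asked whether it is possible for arbitrary rectangles with a polylogarithmic approximation factor. We show that it is, in every fixed dimension and with arbitrary weights. One method gives the following update times, each with a polylogarithmic approximation factor:
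\begin{itemize}
\item $\tO(n^{1-1/(d+1)})$ in the worst case for weighted boxes in $\R^d$, and thus $\tO(n^{2/3})$ for rectangles. Under the OuMv$_d$ hypothesis, $n^{1-1/d-o(1)}$ is necessary. A sublinear bound for weighted hitting set follows.
\item $\tO(\sqrt n)$ in the worst case for weighted squares of arbitrary sizes. This exponent is optimal under the OMv hypothesis.
\item $O(n^{3/4+\delta})$ for weighted disks and fat triangles, and $O(n^{5/6+\delta})$ for weighted halfspaces in $\R^3$, both expected amortized.
\end{itemize}
The cover is represented implicitly. In sublinear time one can test whether a range belongs to it, or find a member that contains a given point.
\end{abstract}

\section{Introduction}

An instance of \emph{geometric set cover} consists of a set $S$ of points and a family $\mathcal R$ of weighted ranges, such as boxes or disks. The task is to find a subfamily of minimum total weight whose union contains $S$. In \emph{hitting set}, the points carry the weights and every range must contain a chosen point. In the fully dynamic versions, both points and ranges come and go. A single range may cover all the points, so one update can change the optimum completely. The basic question is for which ranges an update can nevertheless be handled in time $O(n^{1-\Omega(1)})$.

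Agarwal et al.~\cite{ACSXX} gave the first such data structures, for intervals and unit squares. Chan and He~\cite{CH} handled arbitrary squares and, if only the size of the solution is wanted, disks and 3D halfspaces. Chan, He, Suri, and Xue~\cite{CHSX} improved most of these bounds, reaching $O(n^{1/2+\delta})$ for squares. They also gave the first weighted results, for intervals and unit squares. All of these structures have constant approximation factors.

These methods divide the instance into nearly independent parts. Rectangles admit no such division: thin horizontal and vertical rectangles express vertex cover in an arbitrary bipartite graph, which may be an expander. Chan et al.~\cite{CHSX} asked whether rectangles allow sublinear update time with a polylogarithmic approximation factor. They also asked for sublinear update time for hitting set with arbitrary squares.

Khan, Lonkar, Rahul, Subramanian, and Wiese~\cite{KLRSW} answered the first question for the case in which the boxes are fixed in advance and only points are updated. They achieve polylogarithmic update time. Range updates are harder: Dallant and Iacono~\cite{DI} proved polynomial lower bounds even for squares, under the online matrix-vector multiplication (OMv) hypothesis~\cite{HKNS}. To our knowledge, no fully dynamic sublinear bound has been published for rectangles, even without weights, or for weighted squares or disks.

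\subsection{Results.}

Table~\ref{tab} lists our results. Throughout, $d$ is a constant, $\delta>0$ is an arbitrarily small constant, $\tO$ hides factors polylogarithmic in $n$, and boxes and squares are axis-aligned.

\begin{enumerate}
\item For weighted boxes in $\R^d$, we maintain an $O(\log^{3d}n)$-approximation in $\tO(n^{d/(d+1)})$ worst-case update time, against an adaptive adversary. This answers the question on rectangles. The exponent cannot be lowered below $(d-1)/d$ under the OuMv$_d$ hypothesis of Jin and Xu~\cite{JX}. Hitting set for boxes, and in particular for squares, follows by doubling the dimension.
\item For weighted squares, we obtain $\tO(\sqrt n)$ worst-case update time. This matches the $n^{1/2-o(1)}$ lower bound of Dallant and Iacono~\cite{DI}, which holds even for approximation factor $n^\alpha$ with $\alpha<1$.
\item For weighted planar ranges of near-linear union complexity and for weighted 3D halfspaces, we obtain sublinear expected amortized update time, against an oblivious adversary.
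\end{enumerate}
Results 2 and 3 assume polynomially bounded weights, and result 2 also assumes polynomially bounded integer coordinates. Result 1 needs neither assumption.

Our guarantees are weaker than those of~\cite{CHSX} in two respects. The approximation factors are polylogarithmic rather than constant. Also, although every local query about the cover takes sublinear time, listing the whole cover takes $\tO(n)$ time rather than time near-linear in its size.

\begin{table}[h]\centering
\begin{tabular}{|l|l|l|l|}\hline
Problem (all weighted) & Approx. & New update time & Lower bound\\\hline
Set cover, rectangles & $\log^6 n$ & $n^{2/3}$ & $n^{1/2}$ \cite{DI}\\
Set cover, boxes in $\R^d$ & $\log^{3d}n$ & $n^{1-1/(d+1)}$ & $n^{1-1/d}$ (Theorem~\ref{thm:lb})\\
Hitting set, boxes in $\R^d$ & $\log^{6d}n$ & $n^{1-1/(2d+1)}$ & \\
Set cover, squares & $\log^5 n$ & $n^{1/2}$ & $n^{1/2}$ \cite{DI}\\
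Set cover, disks or fat triangles & $\log^{O(1)}n$ & $n^{3/4+\delta}$ & \\
Both problems, 3D halfspaces & $\log^{O(1)}n$ & $n^{5/6+\delta}$ & \\\hline
\end{tabular}
\caption{Update times omit polylogarithmic factors. Lower bounds are conditional and omit $n^{o(1)}$ factors. We know of no earlier sublinear bound for any row.}\label{tab}
\end{table}

\subsection{Techniques.}

We do not repair the old solution after an update. We maintain only search structures, and use them to define a new solution in sublinear time.

\begin{enumerate}
\item We first cut the ranges into \emph{tiles} so that each point lies in polylogarithmically many tiles. Frequency reduction was used for static boxes by Khan et al.~\cite{KLRSW}, and our tiles for squares are the maximal long squares of~\cite{CH,KLRSW}, kept separately for each weight. For disks and halfspaces we build a dynamic family of tiles from random samples, using the pruning idea of Chan's dynamic convex hull structure~\cite{Chan}.

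\item Earlier work treats small and large optima separately. As noted in~\cite{CHSX}, this distinction fails with weights. We recover it by splitting the \emph{points}. Let $W$ be a guess of the optimum and $\tau$ a parameter. A point is \emph{expensive} if every tile containing it weighs more than $W/\tau$, and \emph{cheap} otherwise. The expensive points need only $\tO(\tau)$ tiles, which we find explicitly by geometric searching.

\item The cheap points are covered by a randomized peeling process that we never run in full. Its outcome at any one tile can be computed in $\tO(n/\tau)$ time. The process and its early stopping rule are adapted from the matching algorithm of Kapralov, Mitrovi\'c, Norouzi-Fard, and Tardos~\cite{KMNT} for unweighted graphs. We need a version for weighted hypergraphs that covers every cheap point with certainty and whose cost can be certified with high probability, and we give a self-contained analysis of it.
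\end{enumerate}
Sublinear-time estimation has been used inside dynamic algorithms before, both for geometric set cover~\cite{CH} and for matching size~\cite{Beh,BKSW}.

\subsection{Preliminaries.}

Let $n$, a power of two, be a given upper bound on $|S|+|\mathcal R|$. Weights are positive. We round them up to powers of two, which costs a factor of $2$, and write $\opt$ for the resulting optimum. Logarithms are base 2. ``With high probability'' (w.h.p.) means with probability $1-n^{-c}$ for any desired constant $c$.

After each update, an $\alpha$-approximate data structure either reports correctly that there is no cover, or fixes a cover $\mathcal R_{\rm appx}$ and a number $V$ such that w.h.p.
\[ w(\mathcal R_{\rm appx})\le V\le \alpha\cdot\opt. \]
A \emph{size query} returns $V$. A \emph{membership query} tells whether a given range is in $\mathcal R_{\rm appx}$. An \emph{assignment query} returns a range of $\mathcal R_{\rm appx}$ containing a given point of $S$. A \emph{reporting query} lists $\mathcal R_{\rm appx}$. All queries between two consecutive updates refer to the same cover.

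\section{Weighted Set Cover via Tiles}\label{sec:tiles}

This section contains the part of the method that is common to all ranges.

\subsection{Tilings.}

A \emph{tile} is a region contained in a designated range, its \emph{owner}. Its weight is the weight of its owner. A family $\mathcal T$ of tiles is an \emph{$(f,g)$-tiling} if
\begin{itemize}
\item every point of $S$ lies in at most $f$ tiles, and
\item for every range $R$, the set $S\cap R$ can be covered by at most $g$ tiles, each of weight at most $w(R)$.
\end{itemize}
Tiles may overlap. We always have $f,g=\tO(1)$. The minimum weight $\optT$ of a cover of $S$ by tiles satisfies $\opt\le\optT\le g\cdot\opt$. The \emph{price} of a point is the least weight of a tile containing it, or $\infty$ if there is none.

We assume that the maximum price $c_{\max}$ over $S$ is known, and that the following operations take $\tO(1)$ time:
\begin{enumerate}
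\item[(A1)] list the tiles containing a given point of $S$;
\item[(A2)] return the $i$-th point of $S$, or of $S\cap v$ for a given tile $v$, or report that there are fewer than $i$ (the order is arbitrary but fixed between updates);
\item[(A3)] list the tiles owned by a given range.
\end{enumerate}
We also need one geometric primitive. A \emph{search with threshold $x$} keeps a set $F$ of tiles, initially empty. In each step it returns a point of price greater than $x$ that is not covered by $F$, or reports that there is none. The caller then adds to $F$ a tile containing that point. Let $T(k)\ge k$ bound the total time of a search with at most $k$ additions.

Fix a power of two $\tau\in[1,n]$. In the next two subsections, the instance is feasible and the guess $W$ is a fixed power of two. A point is expensive if its price exceeds $W/\tau$, and cheap otherwise.

\subsection{Algorithm for expensive points.}

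\begin{lemma}\label{lem:exp}
In $\tO(T(f\tau))$ time we can either find a set $F$ of tiles with $w(F)\le fW$ that covers all expensive points, or conclude correctly that $\optT>W$.
\end{lemma}
\begin{proof}
We run the primal-dual algorithm of Bar-Yehuda and Even~\cite{BE} on a search with threshold $W/\tau$. Each point has a value $u(p)$, initially $0$. When the search returns $p$, raise $u(p)$ until some tile $v\ni p$ satisfies $\sum_{q\in v}u(q)=w(v)$, and add $v$ to $F$. The nonzero sums are kept in a dictionary.

No sum ever exceeds the weight of its tile, so $\sum_p u(p)\le\optT$. Hence $w(F)\le f\sum_pu(p)\le f\cdot\optT$ at all times. If $w(F)$ exceeds $fW$, we stop and conclude that $\optT>W$. Each added tile contains an expensive point and so weighs more than $W/\tau$. There are therefore at most $f\tau$ additions.
\end{proof}

\subsection{Algorithm for cheap points.}

In this subsection, tiles of weight greater than $W$ are ignored. Set
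\[ J=\log(n/\tau),\qquad y_j=2^jW/n\quad(0\le j\le J),\qquad \theta=\frac1{2f}. \]

\subsubsection*{The peeling process.}
For each tile $v$ and level $j$, let $b=\max\{1,w(v)/y_j\}$, which is a power of two. Cut the list $S\cap v$ into blocks of $b$ consecutive positions, padding the last block with empty positions. Choose one uniformly random position in each block, and let $A_j(v)$ be the set of points at the chosen positions. All choices are independent. Each point of $S\cap v$ belongs to $A_j(v)$ with probability $1/b\le y_j/w(v)$.

Let $S_0=S$. For $j=0,\dots,J$, define
\[
\sigma_j(p)=\sum_{i\le j:\ p\in S_i}2^i,\qquad
C_j=\Big\{v:\sum_{p\in A_j(v)}\sigma_j(p)\ge\theta2^j\Big\},\qquad
S_{j+1}=S_j\setminus\bigcup_{v\in C_j}v .
\]
Both $S_j$ and $\sigma_j$ depend only on the samples of levels below $j$. The outcome of the process is $C=C_0\cup\dots\cup C_J$. We write $\sigma=\sigma_J$ and
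\[ Z=y_0\sum_{p\in S}\sigma(p)=\sum_{j=0}^Jy_j|S_j| . \]
Informally, a point pays $y_j$ for reaching level $j$, and $Z$ is the total payment.

\begin{fact}\label{fact:cover}
If $A_j(v)\cap S_j\neq\emptyset$, then $v\in C_j$. Consequently, $C$ always covers every cheap point.
\end{fact}
\begin{proof}
A point $p\in S_j$ has $\sigma_j(p)\ge2^j$, which proves the first claim. A cheap point $p$ lies in a tile $v$ with $w(v)\le y_J$, and for this tile $A_J(v)=S\cap v$. So either $p$ is covered before level $J$, or $v\in C_J$.
\end{proof}

\subsubsection*{Local evaluation.}
Algorithm~\ref{alg} decides whether $v\in C_j$. Random positions are drawn when first needed and kept in a dictionary, so all calls see the same samples.

\begin{algorithm}[h]
\caption{\textsc{Test}$(v,j)$}\label{alg}
\begin{algorithmic}[1]
\State $s\gets0$
\For{each $p\in A_j(v)$, generated one block at a time}
  \For{$i=0,\dots,j$}
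    \State $s\gets s+2^i$
    \If{$s\ge\theta2^j$} \Return true \EndIf
    \If{\textsc{Test}$(v',i)$ for some tile $v'\ni p$} go on to the next $p$ \EndIf
  \EndFor
\EndFor
\State \Return false
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:time}
\textsc{Test}$(v,j)$ decides whether $v\in C_j$ in $\tO(2^j)$ worst-case time. For any $p\in S$, we can compute $\sigma(p)$ in $\tO(\sigma(p))$ time.
\end{lemma}
\begin{proof}
If $i=j$, then line 5 returns, so every recursive call has $i<j$. By induction, iteration $i$ is reached for $p$ exactly when $p\in S_i$, unless the procedure has already returned. Thus $s$ runs through partial sums of $\sum_{p\in A_j(v)}\sigma_j(p)$, and the answer is correct.

We claim that line 4 is executed at most $3\cdot2^j$ times, counting recursive calls. Consider its executions in the top call. At most one of them makes line 5 return. The increments $2^i$ of the others sum to less than $\theta2^j$. By induction, each of those accounts for at most $1+3f2^i\le4f2^i$ executions. The total is at most $1+4f\theta2^j\le3\cdot2^j$.

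Each execution of line 4 is followed by at most $f$ direct calls, and in each call at most one block yields no point. The time bound now follows from (A1) and (A2). To compute $\sigma(p)$, test the tiles containing $p$ at levels $0,1,\dots$, and stop at the first success or at level $J$.
\end{proof}

\subsubsection*{Approximation factor analysis.}
We show that $Z$ is small when the guess is large enough, and that $Z$ controls the weight of $C$ for every guess.

\begin{lemma}\label{lem:dual}
If $W\ge\optT$, then $\E[Z]\le3W$.
\end{lemma}
\begin{proof}
Fix a tile $v$ of an optimal tile cover. It is not ignored, since $w(v)\le W$. Let $m_j=|S_j\cap v|$, and let $\mathcal E_j$ be the event $A_j(v)\cap S_j\neq\emptyset$. By Fact~\ref{fact:cover}, $\mathcal E_j$ implies $m_{j+1}=0$. Hence at most one of these events occurs. We claim that for $j<J$, conditioned on the samples of levels below $j$,
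\[ \E[y_{j+1}m_{j+1}]\le2w(v)\Pr[\mathcal E_j]. \]
If $w(v)\le y_j$, then all of $S\cap v$ is sampled and $m_{j+1}=0$. Otherwise, put $a=y_jm_j/w(v)$. The blocks independently yield points of $S_j$, with probabilities summing to $a$. So $\mathcal E_j$ fails with probability at most $e^{-a}$, and
\[ \E[y_{j+1}m_{j+1}]\le2w(v)\,ae^{-a}\le2w(v)(1-e^{-a})\le2w(v)\Pr[\mathcal E_j]. \]
Summing over $j$ gives $\E[\sum_{j=1}^Jy_jm_j]\le2w(v)$. We sum this over the optimal cover and add $y_0|S_0|\le W$, obtaining $\E[Z]\le W+2\,\optT$.
\end{proof}

\begin{lemma}\label{lem:cost}
For every $W$, w.h.p.\ $w(C)\le68f^2Z+O(W\log n)$.
\end{lemma}
\begin{proof}
Let $Z_v=y_0\sum_{p\in S\cap v}\sigma(p)$, so that $\sum_vZ_v\le fZ$. Call a pair $(v,j)$ \emph{light} if
\[ y_0\sum_{p\in S\cap v}\sigma_j(p)\le\theta w(v)/2 . \]
This property is determined by the levels below $j$. A tile with a pair that is not light has $w(v)\le2Z_v/\theta$. All such tiles together weigh at most $4f^2Z$.

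Call $(v,j)$ a \emph{false alarm} if it is light and $v\in C_j$. Let $Y$ be the sum of $w(v)$ over all false alarms. Then $w(C)\le4f^2Z+Y$. Let $\pi_j(v)$ be the probability that $(v,j)$ is a false alarm, conditioned on the levels below $j$. Under this conditioning, for a light pair, consider
\[ X=\sum_{p\in A_j(v)}\min\Big\{1,\frac{\sigma_j(p)}{\theta2^j}\Big\}. \]
If $v\in C_j$, then $X\ge1$, whereas lightness gives $\E[X]\le1/2$. The variable $X$ is a sum of independent terms, one per block, so its variance is at most the sum of their second moments. Chebyshev's inequality gives
\[ \pi_j(v)\le\frac{4y_j}{w(v)}\sum_{p\in S\cap v}\min\Big\{1,\frac{\sigma_j(p)}{\theta2^j}\Big\}^2. \]
This also holds for pairs that are not light, where $\pi_j(v)=0$. For any $x>0$ we have $\sum_{j\ge0}2^j\min\{1,x/2^j\}^2\le4x$, as the terms with $2^j\le x$ and those with $2^j>x$ each sum to at most $2x$. Use $\sigma_j(p)\le\sigma(p)$ and take $x=\sigma(p)/\theta$. For every outcome of the process, we get
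\[ \Pi:=\sum_{v,j}w(v)\pi_j(v)\le\sum_v\frac{16Z_v}{\theta}\le32f^2Z. \]

It remains to compare $Y$ with $\Pi$. If $\xi$ is a $0/1$ variable with mean $\pi$ and $0\le a\le1$, then $\E[e^{a\xi}]\le1+2a\pi\le e^{2a\pi}$. Given the levels below $j$, the false alarms of level $j$ are independent. Applying the inequality with $a=w(v)/W$, one level at a time, yields $\E[e^{(Y-2\Pi)/W}]\le1$. By Markov's inequality, $Y\le2\Pi+cW\ln n$ with probability at least $1-n^{-c}$.
\end{proof}

\subsubsection*{Checking the outcome.}
We cannot afford to compute $Z$, but we can compare it with $W$.

\begin{lemma}\label{lem:check}
There is a check with worst-case time $\tO(n/\tau)$ that, for any fixed outcome of the process, accepts w.h.p.\ if $Z\le6W$ and rejects w.h.p.\ if $Z\ge24W$.
\end{lemma}
\begin{proof}
Draw $t=c\,2^J\log n$ independent uniform indices from $\{1,\dots,n\}$, for a large constant $c$. The score of an index $i$ is $\sigma(p)$ if $S$ has an $i$-th point $p$, and $0$ otherwise. Scores lie in $[0,2^{J+1}]$ and have mean $Z/W$. Accept if their sum is less than $12t$. Both claims follow from Chernoff bounds. We compute the scores one by one and stop once the sum reaches $12t$. By Lemma~\ref{lem:time}, this takes $\tO(t)$ time.
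\end{proof}

\subsection{Main algorithm.}

\subsubsection*{Constructing a solution.}
The case $S=\emptyset$ is trivial, and there is no cover exactly when $c_{\max}=\infty$. Otherwise $c_{\max}\le\optT\le n\,c_{\max}$. We try $W=c_{\max},2c_{\max},4c_{\max},\dots,n\,c_{\max}$ in this order. For each guess we run Lemma~\ref{lem:exp}. If it returns a set $F$, we apply Lemma~\ref{lem:check} to $\Theta(\log n)$ independent copies of the peeling process.

We stop at the first accepted copy, and keep $F$ and the dictionary of that copy. (If no copy is accepted for any guess, we keep the last one.) The cover $\mathcal R_{\rm appx}$ consists of the owners of the tiles in $F\cup C$. We set $V=c'(f^2+\log n)W$ for a sufficiently large constant $c'$.

\subsubsection*{Correctness.}
By Lemma~\ref{lem:exp} and Fact~\ref{fact:cover}, $\mathcal R_{\rm appx}$ is always a cover. For the analysis, regard all samples of all $O(\log^2n)$ copies as drawn in advance. W.h.p.\ Lemmas~\ref{lem:cost} and~\ref{lem:check} hold for all of them.

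Consider the first guess that is at least $\optT$. It is less than $2\,\optT$, and Lemma~\ref{lem:exp} returns a set for it. By Lemma~\ref{lem:dual} and Markov's inequality, each of its copies has $Z\le6W$ with probability at least $1/2$. So w.h.p.\ we accept a copy at some guess $W\le2g\cdot\opt$. The accepted copy has $Z<24W$, and therefore
\[ w(\mathcal R_{\rm appx})\le w(F)+w(C)\le V=O\big((f^2+\log n)g\big)\cdot\opt. \]
The random bits are drawn after the update and discarded at the next one. This argument therefore holds even if updates depend on earlier answers.

\subsubsection*{Answering queries to the solution.}
We decide whether a tile is in $F\cup C$ by a lookup in $F$ and, if its weight is at most $W$, by calling \textsc{Test} at levels $0,\dots,J$. This takes $\tO(n/\tau)$ time. An assignment query does this for the tiles given by (A1), and a membership query for those given by (A3). A reporting query runs the whole process, reusing the positions already drawn. That takes $\tO(n)$ time, since there are at most $fn$ point-tile incidences.

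\begin{theorem}\label{thm:main}
Suppose we are given an $(f,g)$-tiling with $f,g=\tO(1)$, its maximum price, operations (A1)--(A3), and searches. In $\tO(n/\tau+T(f\tau))$ time we can decide feasibility and fix a cover that is $O((f^2+\log n)g)$-approximate w.h.p. Size queries then take $O(1)$ time, membership and assignment queries $\tO(n/\tau)$ time, and reporting queries $\tO(n)$ time.
\end{theorem}

\section{Weighted Box Set Cover}\label{sec:box}

Let $\mathcal R$ be a family of boxes in $\R^d$ with arbitrary coordinates and weights.

\subsection{The data structure.}

\subsubsection*{Reducing the coordinates.}
For each axis, keep the point coordinates and box endpoints in a sorted list. Break ties by placing lower endpoints first, then points, then upper endpoints. Willard's file maintenance algorithm~\cite{Wil} gives the items of such a list distinct, increasing integer labels in $[0,U)$, with $U=O(n)$. An insertion or deletion takes $O(\log^2n)$ worst-case time and changes $O(\log^2n)$ labels.

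Replacing coordinates by labels preserves all incidences. When labels change, we delete all affected objects and then insert them with their new labels. At the cost of an $O(\log^2n)$ factor, we may thus assume that the coordinates on each axis are distinct integers in $[0,U)$, that $U\ge n$ is a power of two, and that boxes are half-open.

\subsubsection*{Tiles.}
A \emph{dyadic box} is a product of intervals of the form $[a2^i,(a+1)2^i)\subseteq[0,U)$. A point lies in $f=(1+\log U)^d$ dyadic boxes. Splitting each side of an integer box into maximal dyadic intervals partitions the box into at most $g=(2\log U)^d$ dyadic \emph{pieces}.

For each dyadic box $D$, a balanced search tree $B_D$ stores, by weight, the ranges that have $D$ as a piece. If $B_D$ is nonempty, then $D$ is a tile, owned by the lightest range in $B_D$. This is an $(f,g)$-tiling, and (A1) and (A3) are immediate.

\subsubsection*{Prices.}
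Divide $[0,U)^d$ into a grid of $\tau^d$ \emph{cells} of side $U/\tau$. Call a dyadic box \emph{thin} if one of its sides is shorter than $U/\tau$. A thin box contains $O(n/\tau)$ points, because coordinates are distinct. Every other dyadic box is a union of cells.

The \emph{fine price} of a point is the least weight of a thin tile containing it. The \emph{coarse price} of a cell is the least weight of a tile containing the cell. (A minimum over no tiles is $\infty$.) The price of a point is the smaller of its fine price and the coarse price of its cell. Either quantity can be computed with at most $f$ lookups.

For each dyadic box $D$, a balanced search tree $P_D$ with subtree sizes stores $S\cap D$ by fine price. These trees provide (A2). Through the pieces of an integer box $Q$, they also find a point of maximum fine price in $Q$ in $\tO(1)$ time. Only nonempty trees are stored, so the structure has size $\tO(n)$ and can be built in $\tO(n)$ time.

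\subsubsection*{Searching.}
\begin{lemma}\label{lem:boxsearch}
Searches can be supported with $T(k)=\tO((\tau+k)^d)$.
\end{lemma}
\begin{proof}
Let $x$ be the threshold. We keep a stack of disjoint boxes, initially the cells of coarse price greater than $x$. To perform a step, we look in the top box $Q$ for a point $p$ of fine price greater than $x$. There are three cases.
\begin{itemize}
\item If there is no such point, pop $Q$ and repeat.
\item If $F$ does not cover $p$, which we test by (A1), return $p$ and leave $Q$ on the stack.
\item If $p\in v$ for some $v\in F$, cut $Q\setminus v$ into at most $2d$ boxes along the hyperplanes bounding $v$. Replace $Q$ by these boxes and repeat.
\end{itemize}
Every uncovered point of price greater than $x$ stays in a box of the stack, and every returned point has price greater than $x$. So the search is correct if it reports ``none'' when the stack is empty.

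Refine the grid by the hyperplanes bounding the tiles of the final set $F$. The refined grid has at most $(\tau+2k)^d$ cells. The regions $Q\cap v$ removed in the third case are nonempty, pairwise disjoint unions of such cells. Hence this case occurs at most $(\tau+2k)^d$ times, and $O((\tau+k)^d)$ boxes are ever pushed. The second case occurs at most $k+1$ times. Each iteration takes $\tO(1)$ time.
\end{proof}

\subsubsection*{Update time.}
A point update changes $f$ of the trees $P_D$. A box update changes $B_D$ for at most $g$ pieces $D$. For each thin piece, we recompute the fine prices of its $O(n/\tau)$ points and reposition these points in their trees. We then find $c_{\max}$ in $\tO(\tau^d)$ time by examining every cell, and apply Theorem~\ref{thm:main}. The total is $\tO(n/\tau+\tau^d)$. We choose $\tau=\Theta(n^{1/(d+1)})$.

\begin{theorem}\label{thm:box}
There is a fully dynamic data structure for $O(\log^{3d}n)$-approximate weighted set cover by boxes in $\R^d$, with $\tO(n^{d/(d+1)})$ worst-case update time and $\tO(n)$ construction time. It answers size queries in $O(1)$ time, and membership and assignment queries in $\tO(n^{d/(d+1)})$ time. The approximation guarantee holds w.h.p.\ after each update, against an adaptive adversary.
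\end{theorem}

For hitting set, map a box with extreme corners $a,b$ to the point $(a,b)\in\R^{2d}$. Map a point $p$ to the orthant $\{(a,b):a\le p\le b\}$, where the inequalities are coordinatewise. Hitting sets become set covers.

\begin{corollary}
Theorem~\ref{thm:box} holds for weighted hitting set for boxes in $\R^d$, with $2d$ in place of $d$ in all bounds.
\end{corollary}

\subsection{A conditional lower bound.}

In the OuMv$_d$ problem, we are given $M\subseteq\{1,\dots,N\}^d$ and then $N$ online queries. Each query specifies sets $U_1,\dots,U_d$ and asks whether $U_1\times\dots\times U_d$ meets $M$. The OuMv$_d$ hypothesis~\cite{JX} says that no algorithm has total time $O(N^{d+1-\varepsilon})$ for a constant $\varepsilon>0$. As usual, we take it to include randomized algorithms. For $d=2$ it is equivalent to OMv. The following reduction is a direct extension of the planar ones in~\cite{DI}.

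\begin{theorem}\label{thm:lb}
Let $d\ge2$ and $c,\varepsilon>0$. Under the OuMv$_d$ hypothesis, no data structure for $n^c$-approximate weighted set cover by boxes in $\R^d$ supports updates and size queries in $O(n^{1-1/d-\varepsilon})$ amortized time.
\end{theorem}
\begin{proof}
Cut $\{1,\dots,N\}^d$ into $O((N/b)^d)$ cubes of side $b=\lfloor N^{1/(2d)}\rfloor$. For each cube, create an instance with $n=\Theta(b^d)$. Insert the points of $M$ in the cube, and one box of weight $2n^cdb$ that contains them all.

Given a query, do the following in each cube. For each axis $a$ and each coordinate $i\notin U_a$ of the cube, insert a box of weight $1$ containing exactly the points with $x_a=i$. If the query misses $M$ inside the cube, then $\opt\le db$. Otherwise $\opt\ge2n^cdb$. A size query tells these cases apart, and we then delete the new boxes.

Each instance receives $O(Nb)$ operations in all. The total time is
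\[ O\big((N/b)^d\cdot Nb\cdot b^{d-1-d\varepsilon}\big)=O(N^{d+1-\varepsilon/2}). \]
For a randomized structure, we take the majority answer of $O(\log N)$ copies.
\end{proof}

\section{Weighted Square Set Cover}

For squares, a quadtree makes searches take near-linear time in the number of additions. We assume that the points are distinct, that all coordinates are integers in $[0,U)$ for a power of two $U=n^{O(1)}$, and that weights lie in $[1,n^{O(1)}]$. There are then $O(\log n)$ different rounded weights. In this section, a \emph{cell} is a dyadic square, that is, a node of the complete quadtree. Regions are identified with their lattice points.

\subsubsection*{Tiles.}
Given a square $R$, start at the root and split every non-unit cell that contains a corner of $R$. This produces $O(\log n)$ cells. If one of them, $Q$, meets $R$, then $R\cap Q$ is the intersection of $Q$ with an axis-parallel halfplane.

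This is clear for a unit cell, so suppose that $Q$ contains no corner of $R$. Then an $x$-endpoint and a $y$-endpoint of $R$ cannot both lie in the corresponding intervals of $Q$. Nor can both endpoints on one axis, since $R$ would then be no larger than $Q$ and would also have an endpoint in the other interval of $Q$. So at most one side of $R$ cuts $Q$.

We call $R\cap Q$ a \emph{piece}. It has one of four directions, chosen arbitrarily if $Q\subseteq R$. Pieces with the same cell, direction, and weight are nested. We keep them in a search tree, and make the largest one a tile \emph{attached} to the cell. This is an $(f,g)$-tiling with $f=O(\log^2n)$ and $g=O(\log n)$, and (A1) and (A3) are immediate.

\subsubsection*{Prices.}
Call a cell \emph{heavy} if it contains more than $\sqrt n$ points, and \emph{light} otherwise. There are $\tO(\sqrt n)$ heavy cells. Hence there are $\tO(\sqrt n)$ maximal light cells, and these partition $[0,U)^2$.

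The \emph{fine price} of a point is now the least weight of a tile that contains it and is attached to a light cell. We keep the trees $P_D$ of Section~\ref{sec:box} for all dyadic rectangles $D$. They give the number of points in each cell, and a point of maximum fine price in any rectangle. They also provide (A2), since each tile is a disjoint union of $O(\log^2n)$ dyadic rectangles.

\subsubsection*{Searching.}
\begin{lemma}
Searches can be supported with $T(k)=\tO(\sqrt n+k)$.
\end{lemma}
\begin{proof}
Let $x$ be the threshold. We keep a stack of cells, initially the maximal light cells. Let $Q$ be the top cell. Among the $\tO(1)$ tiles attached to $Q$ or its ancestors, take those that have weight at most $x$ or belong to $F$. Each of them cuts $Q$ like a halfplane, so removing them leaves a possibly empty rectangle $Q'$.

Look for a point $p\in Q'$ of fine price greater than $x$. Every point of $Q$ that has price greater than $x$ and is not covered by $F$ qualifies. Conversely, any such $p$ has price greater than $x$, because every heavy cell containing $p$ is an ancestor of $Q$.

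If there is no such point, pop $Q$ and repeat. If $F$ does not cover $p$, return $p$. Otherwise, $p$ lies in a tile of $F$ attached to a proper descendant of $Q$; replace $Q$ by its four children and repeat. A cell is split at most once, and only if it is an ancestor of the cell of a tile in $F$. So there are $O(k\log n)$ splits, and the bound follows.
\end{proof}

\subsubsection*{Update time.}
A square update changes the tiles of $O(\log n)$ cells. For each light cell among them, we recompute the fine prices of its points. A point update changes the status of $O(\log n)$ cells, each containing at most $\sqrt n+1$ points, and we recompute the fine prices of those points. We find $c_{\max}$ by starting one search for each possible weight as threshold. Finally, we apply Theorem~\ref{thm:main} with $\tau=\Theta(\sqrt n)$.

\begin{theorem}
For polynomially bounded weights and integer coordinates, there is a fully dynamic data structure for $O(\log^5n)$-approximate weighted square set cover with $\tO(\sqrt n)$ worst-case update time. It answers size queries in $O(1)$ time, and membership and assignment queries in $\tO(\sqrt n)$ time. The approximation guarantee holds w.h.p.\ after each update, against an adaptive adversary.
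\end{theorem}

\section{Weighted Disk and 3D Halfspace Set Cover}

We treat two settings together. For $d=3$, the ranges are halfspaces. For $d=2$, they are semialgebraic sets of constant complexity, from a family in which the union of any $r$ members has complexity $\tO(r)$. Examples are disks and pseudo-disks~\cite{KLPS}, and fat triangles~\cite{MPSSW}.

We assume that weights lie in $[1,n^{O(1)}]$ and that the update sequence is fixed in advance. Degeneracies are removed by symbolic perturbation. We use two standard results.

\begin{lemma}[Clarkson and Shor~\cite{CS}]\label{lem:cs}
Let $H$ be a set of $m\le n$ ranges, and let $N$ be a uniformly random subset of size $r\ge1$. In $\tO(m)$ expected time, we can partition the complement of the union of $N$ into $\tO(r)$ cells of constant complexity, list the ranges of $H$ meeting each cell, and build a point location structure with $\tO(1)$ query time. W.h.p.\ every cell meets $O((m/r)\log n)$ ranges of $H$.
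\end{lemma}

The cells are the pseudo-trapezoids of the vertical decomposition for $d=2$, and the tetrahedra of the canonical triangulation for $d=3$.

\begin{lemma}[Partition trees~\cite{Mat,AM}]\label{lem:pt}
Let $\kappa=n^{1-1/d+\delta}$. Given at most $n$ points, in $\tO(n)$ time we can build a tree of constant degree and height $O(\log n)$ whose leaves are the points, with the following property. For a query region of constant complexity (semialgebraic if $d=2$, polyhedral if $d=3$), we can find in $O(\kappa)$ time a set of $O(\kappa)$ nodes whose leaf sets partition the points in the region.
\end{lemma}

\subsection{Maintaining a tiling.}

We handle each of the $O(\log n)$ weights separately, so suppose that all ranges have the same weight. Each range $h$ will be given a \emph{support}: a set of $\tO(1)$ tiles whose union contains $h$. We say that $h$ \emph{depends on} the owners of these tiles. The difficulty is to ensure that deleting a range destroys few supports.

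\begin{lemma}\label{lem:batch}
For a set $H$ of $m\le n$ ranges, in $\tO(m)$ expected time we can construct tiles of constant complexity with owners in $H$, and a support for every range in $H$, such that:
\begin{enumerate}
\item[(i)] every point of $\R^d$ lies in $\tO(1)$ tiles, which can be found in $\tO(1)$ time;
\item[(ii)] every range owns $\tO(1)$ tiles;
\item[(iii)] for each fixed $h\in H$, the expected number of ranges that depend on $h$ is $\tO(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to give supports to half of the ranges. We can then repeat on the remaining ranges, which multiplies all bounds by $O(\log n)$.

Let $s=\lceil\log m\rceil$, $H_0=H$, and $\Xi_0=\{\R^d\}$. In round $i=0,\dots,s$, draw a uniformly random subset $N_i\subseteq H_i$ of size $\min\{2^i,|H_i|\}$. For each cell $\Delta\in\Xi_i$ and each $h\in N_i$ meeting it, create the tile $\Delta\cap h$ with owner $h$. If $i<s$, apply Lemma~\ref{lem:cs} to $H_i$ and $N_i$ to get a set $\Xi_{i+1}$ of cells. Let $H_{i+1}$ consist of the ranges of $H_i$ that meet at most $\lambda$ of these cells.

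W.h.p.\ each of the $\tO(2^i)$ cells of $\Xi_{i+1}$ meets $O((m/2^i)\log n)$ ranges of $H_i$. There are then $\tO(m)$ incidences, so a suitable $\lambda=\tO(1)$ removes at most $m/(2s)$ ranges per round. Thus $|H_i|\ge m/2$ throughout, and each range of $H_i$ enters $N_i$ with probability at most $2^{i+1}/m$. By a Chernoff bound, w.h.p.\ each cell of $\Xi_i$ meets $O(\log n)$ ranges of $N_i$. If any of these high-probability bounds fails, we start again.

A point lies in at most one cell per round, and each cell produces $O(\log n)$ tiles. This gives (i). A range owns at most $\lambda$ tiles per round, which gives (ii).

The support of a range $h'\in H_s$ consists of all tiles made from cells that $h'$ meets, over all rounds. It has size $O((s+1)\lambda\log n)$. Let $x\in h'$. Since $N_s=H_s$, there is a first round $i$ in which $x$ lies in some $h\in N_i$. Then $x$ lies in a cell $\Delta\in\Xi_i$, and $\Delta\cap h$ is in the support. So the support covers $h'$.

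Finally, if $h\in N_i$, then its tiles of round $i$ lie in at most $\lambda$ cells, and so belong to $O(\lambda(m/2^i)\log n)$ supports. This event has probability at most $2^{i+1}/m$. Summing over $i$ gives (iii). Conditioning on a run without failure at most doubles the expectation.
\end{proof}

\subsubsection*{Updating the tiles.}
We use a variant of the logarithmic method~\cite{BS}. We keep \emph{batches} numbered $0,\dots,\ell=\log n$, each either empty or built by Lemma~\ref{lem:batch}. A batch \emph{serves} one of its ranges as long as no owner of a tile in its support has been deleted. Initially, all ranges are in batch $\ell$. A reinserted range counts as new.

Consider the $t$-th update to the ranges of this weight. If it is a deletion, we remove all tiles owned by the deleted range. In either case, let $a\le\ell$ be the largest index such that $2^a$ divides $t$. We discard batches $0,\dots,a$ and their tiles. We then build batch $a$ on all present ranges that are not served by a higher batch. These are found among the members of the discarded batches, the inserted range, and the stored lists of ranges that depended on the deleted one.

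\begin{lemma}\label{lem:dyn}
The tiles of all weights form an $(f,g)$-tiling with $f,g=\tO(1)$ that supports (A1) and (A3). Every point of $\R^d$ lies in at most $f$ tiles. An update takes $\tO(1)$ expected amortized time, and in particular creates $\tO(1)$ tiles in the same sense.
\end{lemma}
\begin{proof}
After each update every present range is served, and there are $O(\log^2n)$ batches in all. This proves everything except the time bound. We charge the cost of discarding a batch, and of scanning its lists, to its construction.

Suppose that batch $a<\ell$ is built at time $t$. Right after time $t-2^a$, all present ranges were served by higher batches, and these have not been rebuilt since. So each member of the new batch either was inserted during the last $2^a$ updates, or depended in a higher batch on a range deleted during those updates.

The schedule and the deleted ranges are fixed in advance, and each batch uses fresh random bits. We may therefore apply (iii) to each higher batch, conditioned on its member set. It follows that the new batch has expected size $\tO(2^a)$. For $a=\ell$ this bound is trivial. Batch $a$ is built at most once every $2^a$ updates, and the claim follows.
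\end{proof}

\subsection{Main algorithm.}

\subsubsection*{Data structures.}
We store $S$ in the tree of Lemma~\ref{lem:pt}, and rebuild the tree after every $\lceil\sqrt n\rceil$ point updates. In between, a deleted point leaves an empty leaf. An inserted point occupies a fresh leaf of an extra balanced subtree with $\lceil\sqrt n\rceil$ leaves. Queries examine the extra leaves one by one, and still take $O(\kappa)$ time.

Each tile $v$ is \emph{recorded} at nodes whose nonempty leaves partition $S\cap v$. A new tile is recorded at the $O(\kappa)$ nodes returned by a query. For a new point, and for every point after a rebuild, we record the tiles containing it at its own leaf. The cost of erasing a record is charged to its creation. A node holds at most $f$ records, because all tiles recorded there contain a common, possibly deleted, point.

Each node stores its number of nonempty leaves. Each tile keeps its records in a balanced tree, with partial sums of these counts. This provides (A2). A point update changes $O(\log n)$ counts, each affecting at most $f$ tiles.

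\subsubsection*{Searching.}
Let $\mu(z)$ be the least weight recorded at a node $z$, or $\infty$ if there is none. Set $\phi(z)=\mu(z)$ at a nonempty leaf and $\phi(z)=-\infty$ at an empty leaf. At an internal node, set
\[ \phi(z)=\min\Big\{\mu(z),\ \max_{z'\text{ child of }z}\phi(z')\Big\}. \]
The value at the root is $c_{\max}$, and we reach a point of that price by always descending to a child of largest value. Changing a record or a leaf affects $O(\log n)$ values.

When a search adds a tile to $F$, we query the tree with that tile and place temporary records of weight $0$ at the returned nodes. These records affect only $\mu$ and $\phi$. An uncovered point of price greater than the threshold exists exactly when the root value exceeds the threshold. The temporary records are removed when the search ends. Hence $T(k)=\tO(k\kappa)$.

\subsubsection*{Update time.}
By Lemma~\ref{lem:dyn}, maintaining the records takes $\tO(\kappa)$ expected amortized time. Rebuilding adds $\tO(\sqrt n)$. Theorem~\ref{thm:main} takes $\tO(n/\tau+\tau\kappa)$ time, which is $\tO(\sqrt{n\kappa})$ for $\tau=\Theta(\sqrt{n/\kappa})$.

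\begin{theorem}
For polynomially bounded weights and an oblivious adversary, there are fully dynamic data structures for weighted set cover that are $\log^{O(1)}n$-approximate w.h.p. The expected amortized update time is $O(n^{3/4+\delta})$ for planar ranges of constant complexity and near-linear union complexity, and $O(n^{5/6+\delta})$ for halfspaces in $\R^3$. Size queries take $O(1)$ time. Membership and assignment queries obey the respective update bound in the worst case.
\end{theorem}

\subsubsection*{Remark.}
By point-plane duality, hitting set for halfspaces in $\R^3$ reduces to two set cover instances, one for the upper and one for the lower halfspaces, with a loss of a factor of $2$. Hitting set for disks is a special case by the lifting map. The $O(n^{5/6+\delta})$ bound therefore holds for both weighted problems.

\section{Conclusion and Future Work}

We have shown that sublinear update time for geometric set cover does not require the instance to split into independent parts. A tiling of low frequency and a fast search for uncovered points suffice, even with weights. Three questions remain open.
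\begin{itemize}
\item What is the right exponent for rectangles? It lies between $1/2$ (under OMv) and $2/3$.
\item Can a cover by rectangles be listed in time near-linear in its size, while updates remain sublinear?
\item Can the approximation factor be reduced to $O(\log n)$ for rectangles, or to a constant for weighted squares and disks?
\end{itemize}

\end{document}
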